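\documentclass[reqno]{amsproc}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{opq}[thm]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathscr E}
\newcommand{\T}{\mathscr T}
\newcommand{\CM}{\mathscr C_M}
\DeclareMathOperator{\pa}{\mathsf{par}}
\DeclareMathOperator{\Chi}{\mathsf{Chi}}

\begin{document}
\title[Weighted shifts with subnormal cyclic restrictions]{Non-hyponormal weighted shifts on directed trees\\ whose cyclic restrictions are all subnormal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szafraniec asked whether an unbounded operator with invariant domain is subnormal whenever all its cyclic restrictions are. It is shown that this holds within a Denjoy--Carleman class if and only if the class is quasi-analytic. In every other class, and for every $n$, there is a weighted shift on a directed tree, and also a composition operator, whose restrictions generated by $n$ vectors are all subnormal while the Halmos--Bram inequality fails for $n+1$ vectors. The trees on which $n$ vectors suffice to test subnormality are determined.
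\end{abstract}
\maketitle

\section{Introduction}
In 1976 Lambert proved that a bounded operator $S$ is subnormal provided $\{\|S^kf\|^2\}_{k=0}^\infty$ is a Stieltjes moment sequence for every vector $f$ (cf.\ \cite{Lam}; see also \cite{Tr}). Subnormality of bounded operators is therefore a local property: it can be tested on the cyclic restrictions $S_f=S|_{\operatorname{lin}\{f,Sf,S^2f,\ldots\}}$. Stochel and Szafraniec carried Lambert's theorem over to unbounded operators with sufficiently many analytic vectors (cf.\ \cite{StSz}). For weighted shifts on directed trees, quasi-analytic vectors are enough (cf.\ \cite{BJJS1}). In general the theorem is false, as was shown by Jab{\l}o\'nski, Jung and Stochel \cite{JJS2}. Further counterexamples, among composition operators, can be found in \cite{BJJS3}; see also the recent paper \cite{BJJS4}.

These counterexamples concern only the norms $\|S^kf\|$. Subnormality of $S_f$ demands more, namely that the whole array $\{\langle S^pf,S^qf\rangle\}_{p,q=0}^\infty$ consist of the complex moments of a measure on the plane. Whether this stronger local condition forces $S$ to be subnormal is the subject of Szafraniec's paper \cite{Sz1}, where the question is left open (see also \cite{Sz2}).

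One earlier result bears directly on the question, although it is not phrased in terms of subnormality. Friedrich and Schm\"udgen showed by a separation argument that $\C[x_1,x_2]$ has $*$-representations which are $n$-positive but not $(n+1)$-positive with respect to pointwise nonnegative matrix polynomials (cf.\ \cite{FS} and \cite[Section 11.6]{Sch}). The image of $x_1+\mathrm{i}x_2$ under such a representation is a non-subnormal operator with subnormal cyclic restrictions. We have not seen this consequence recorded, but the bare existence of a counterexample should be credited to them. It does not show where the local criterion stops working, or how badly it fails. These operators come with no bound on the growth of their orbits. They are formally normal, so they satisfy all the Halmos--Bram inequalities. For the same reason they cannot be weighted shifts on directed trees or composition operators, since in those two classes formal normality implies normality (cf.\ \cite[Proposition 3.1]{JJS3} and \cite[Theorem 9.4]{BJJS2}).

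We therefore take up Szafraniec's question in the following form.
\begin{opq}\label{Q}
Let $S$ be a densely defined operator with invariant domain such that every $S_f$ is subnormal. When does it follow that $S$ is subnormal? Must $S$ at least be hyponormal?
\end{opq}

We determine the exact range of validity of the local criterion in two senses. It holds within a Denjoy--Carleman class if and only if the class is quasi-analytic (cf.\ Corollary \ref{growth}). It holds for weighted shifts on a leafless directed tree if and only if the tree has a single branch (cf.\ Corollary \ref{trees}). In all the remaining cases even hyponormality may fail. These statements are the case $n=1$ of results on restrictions generated by $n$ vectors (cf.\ Theorem \ref{main}), and the counterexamples can be taken to be composition operators (cf.\ Corollary \ref{comp}).

The construction adapts the method by which Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel \cite{BJJS} obtained subnormal weighted shifts whose $(n+1)$th powers have trivial domain. As in \cite[Lemma 4.5]{BJJS}, a measure is divided among the descendants of each vertex, and the weights at depth $k$ are read off from the $k$th moments of the pieces. As in \cite[Lemma 4.6]{BJJS}, mass is sent to infinity at a rate that makes it negligible for moments up to a chosen order and dominant for the higher ones. In \cite{BJJS} this threshold separates the domains of two consecutive powers. Here all moments stay finite, and the threshold is used to separate tests of subnormality involving $n$ vectors from one involving $n+1$ vectors.

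\section{Preliminaries}
We write $\N$ and $\Z_+$ for the positive and the nonnegative integers, and $\delta_t$ for the unit mass at $t$. Hilbert spaces are complex. The domain of an operator $S$ is $\D(S)$, and $\D^\infty(S)=\bigcap_k\D(S^k)$. The domain is \emph{invariant} if $S\D(S)\subseteq\D(S)$. A densely defined $S$ is \emph{subnormal} if it has a normal extension in a possibly larger Hilbert space. It is \emph{hyponormal} if $\D(S)\subseteq\D(S^*)$ and $\|S^*f\|\le\|Sf\|$ for $f\in\D(S)$.

Assume that $\D^\infty(S)$ is dense. For $f_1,\dots,f_n\in\D^\infty(S)$, let $S_{f_1,\dots,f_n}$ be the restriction of $S$ to $\operatorname{lin}\{S^kf_i\colon k\in\Z_+,\ 1\le i\le n\}$, regarded as an operator in the closure of this space. We call $S$ \emph{$n$-locally subnormal} if all these restrictions are subnormal. We call $S$ \emph{$m$-hyponormal} if it satisfies the Halmos--Bram inequality
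\begin{equation}\label{HB}
\sum_{p,q=0}^m\langle S^pf_q,S^qf_p\rangle\ge0,\qquad f_0,\dots,f_m\in\D^\infty(S).
\end{equation}
If $N$ is a normal extension of $S$, the sum equals $\|\sum_qN^{*q}f_q\|^2$. Hence subnormal operators are $m$-hyponormal for every $m$, and $n$-locally subnormal operators are $(n-1)$-hyponormal. Hyponormal operators are $1$-hyponormal, because for them the sum with $m=1$ is at least $\|f_0+S^*f_1\|^2$.

A \emph{growth sequence} is a sequence $M=\{M_k\}_{k=0}^\infty$ of positive numbers with $M_0=1$ and $M_k^2\le M_{k-1}M_{k+1}$ for $k\in\N$. Note that $M_k\ge M_1^k$. The sequence is \emph{quasi-analytic} if $\sum_{k\ge1}M_k^{-1/k}=\infty$. The Denjoy--Carleman class $\CM(S)$ is the linear space of those $f\in\D^\infty(S)$ for which there is $c\ge1$ such that $\|S^kf\|\le c^{k+1}M_k$ for all $k\in\Z_+$. A vector $f\in\D^\infty(S)$ is \emph{quasi-analytic} if $\sum_{k\ge1}\|S^kf\|^{-1/k}=\infty$, where $1/0=\infty$.

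A matrix polynomial $A=[A_{xy}]_{x,y=1}^l$, where $A_{xy}(z)=\sum_{p,q\ge0}a^{xy}_{pq}z^p\bar z^q$, is called \emph{nonnegative} if $\sum_{x,y}A_{xy}(z)\xi_x\bar\xi_y\ge0$ for all $z,\xi_1,\dots,\xi_l\in\C$. Subnormality will be verified by means of the following criterion.

\begin{thm}[{\cite[Theorem 21]{CSS}}]\label{crit}
A densely defined operator $S$ with invariant domain is subnormal if and only if
\begin{equation}\label{pos}
\sum_{x,y=1}^l\sum_{p,q}a^{xy}_{pq}\langle S^pf_x,S^qf_y\rangle\ge0
\end{equation}
for all $l\in\N$, all nonnegative $l\times l$ matrix polynomials $A$ and all $f_1,\dots,f_l\in\D(S)$.
\end{thm}

\begin{rem}\label{gen}
To prove that $S_{f_1,\dots,f_n}$ is subnormal, it suffices to check \eqref{pos} with $l=n$ for the generators themselves. Indeed, the sum \eqref{pos} formed from $A$ and the vectors $\sum_i r_{xi}(S)f_i$, where $r_{xi}\in\C[z]$, equals the sum formed from $f_1,\dots,f_n$ and the nonnegative matrix polynomial $[\sum_{x,y}A_{xy}r_{xi}\overline{r_{yj}}]_{i,j=1}^n$.
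\end{rem}

The next lemma gives the affirmative part of the answer to Problem \ref{Q}. The passage from determinacy to the parallelogram law in its proof is a known argument (cf.\ \cite{StSz,Sz1}).

\begin{lem}\label{qa}
Let $S$ be a $1$-locally subnormal operator with invariant domain. If every vector in $\D(S)$ is quasi-analytic, then $S$ is subnormal.
\end{lem}
\begin{proof}
Fix $f_1,\dots,f_l\in\D(S)$, let $L$ be their linear span, and put $N_k=\max_x\|S^kf_x\|$. We claim that $\sum_{k\ge1}N_k^{-1/k}=\infty$. We may assume that all $N_k$ are positive. Let $f=\sum_x\alpha_xf_x$, with $\alpha$ uniformly distributed in the unit polydisc. If $N_k=\|S^kf_x\|$ and the coordinates other than $\alpha_x$ are fixed, then the inequality $\|S^kf\|<2^{-k}N_k$ confines $\alpha_x$ to a disc of radius $2^{-k}$. So this inequality has probability at most $4^{-k}$. Since $\sum_{k\ge1}4^{-k}<1$, some $f\in L$ satisfies $\|S^kf\|\ge2^{-k}N_k$ for all $k\in\N$. As $f$ is quasi-analytic, the claim follows.

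For $f\in L$, a normal extension of $S_f$ provides a positive measure $\mu_f$ on $\C$ with $\langle S^pf,S^qf\rangle=\int z^p\bar z^q\,d\mu_f$. If $\mu$ is a finite nonnegative combination of such measures, then $\int|z|^{2k}d\mu\le cN_k^2$ for some constant $c$. By the multidimensional Carleman theorem \cite[Theorem 2.3]{dJ}, $\mu$ is determined by its moments. Therefore
\[
\mu_{\alpha f}=|\alpha|^2\mu_f,\qquad \mu_{f+g}+\mu_{f-g}=2\mu_f+2\mu_g,\qquad f,g\in L,\ \alpha\in\C.
\]
By the Jordan--von Neumann theorem, $f\mapsto\mu_f(\varDelta)$ is a nonnegative Hermitian form for each Borel set $\varDelta$. Polarization gives a positive semidefinite matrix measure $[\mu_{xy}]$ with $\int z^p\bar z^q\,d\mu_{xy}=\langle S^pf_x,S^qf_y\rangle$. The sum in \eqref{pos} equals $\sum_{x,y}\int A_{xy}\,d\mu_{xy}\ge0$, and Theorem \ref{crit} applies.
\end{proof}

Our terminology for directed trees follows \cite{JJS1}. Throughout, $\T$ is a \emph{leafless} directed tree, with or without root, whose vertex set $V$ is countable. The parent of $v$ is $\pa(v)$, and $\Chi^{\langle k\rangle}(u)=\{v\colon\pa^k(v)=u\}$. A \emph{depth function} is a map $d\colon V\to\Z$ with $d(v)=d(\pa(v))+1$ whenever $v$ is not the root. It exists and is unique up to an additive constant.

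A \emph{branch} is a nonempty set $\omega\subseteq V$ which contains the parent (if any) and exactly one child of each of its vertices. Every vertex lies on a branch. For each $a\in d(V)$, a branch $\omega$ has exactly one vertex of depth $a$, denoted by $\omega(a)$. Two distinct branches coincide down to some depth and are disjoint from then on.

For $f\colon V\to\C$, put $(\varLambda f)(v)=f(\pa(v))$, with the value $0$ at the root. The \emph{weighted shift} on $\T$ with weights $\lambda_v$ is the operator $f\mapsto\lambda\cdot\varLambda f$ in $\ell^2(V)$ on its maximal domain. We write $e_v$ for the indicator of $\{v\}$, and $\E=\operatorname{lin}\{e_v\colon v\in V\}$.

It is convenient to move the weights into the norm. Given $\beta\colon V\to(0,\infty)$, let $C_\beta$ be the operator $f\mapsto\varLambda f$, on its maximal domain, in the space $\ell^2(V,\beta)$ with $\|f\|^2=\sum_v\beta_v|f(v)|^2$. The unitary map $f\mapsto\sqrt\beta f$ carries $C_\beta$ to the weighted shift with weights
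\begin{equation}\label{weights}
\lambda_v=\sqrt{\beta_v/\beta_{\pa(v)}},
\end{equation}
and every weighted shift with positive weights arises in this way. Clearly,
\begin{equation}\label{norm}
\|\varLambda^kf\|^2=\sum_{u\in V}|f(u)|^2\sum_{v\in\Chi^{\langle k\rangle}(u)}\beta_v,\qquad k\in\Z_+.
\end{equation}
Thus, if $\E\subseteq\D^\infty(C_\beta)$, then $\E$ is a core of $C_\beta$, and each $f\in\D^\infty(C_\beta)$ is the limit of its finitely supported truncations in the graph norm of every power of $C_\beta$.

If $f$ vanishes outside finitely many depths and $\omega$ is a branch, we define a Laurent polynomial $f^\omega$ by
\begin{equation}\label{hat}
f^\omega(z)=\sum_{v\in\omega}f(v)z^{d(v)},\qquad\text{so that}\qquad(\varLambda f)^\omega(z)=zf^\omega(z).
\end{equation}

\begin{lem}\label{few}
If $\T$ has at most $n$ branches, then every $n$-locally subnormal weighted shift on $\T$ with positive weights is subnormal.
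\end{lem}
\begin{proof}
We work with $C_\beta$. Each vertex has finitely many children, so $\E$ is a $\C[z]$-module with $z$ acting as $\varLambda$. By \eqref{hat}, the map $f\mapsto(f^\omega)_\omega$ embeds $\E$ into $\C[z,z^{-1}]^n$. A finitely generated submodule is mapped into $z^{-k}\C[z]^n$ for some $k$. Since $\C[z]$ is a principal ideal domain, that submodule is generated by $n$ elements. Hence \eqref{pos} holds for all finite systems of vectors in $\E$, and $C_\beta|_\E$ is subnormal by Theorem \ref{crit}. So is its closure $C_\beta$.
\end{proof}

\section{The main theorem}
Lemmata \ref{qa} and \ref{few} describe two situations in which subnormality can be tested locally: slow growth of orbits and a small number of branches. Our main result says that a counterexample exists as soon as both are excluded. Its proof occupies Section \ref{proofs}.

\begin{thm}\label{main}
Let $n\in\N$, let $\T$ be a countable leafless directed tree with more than $n$ branches, and let $M$ be a growth sequence which is not quasi-analytic. Then there is a weighted shift $S$ on $\T$ with positive weights such that
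\begin{enumerate}
\item[(i)] $\E\subseteq\D^\infty(S)$ and $S^j\E\subseteq\CM(S)$ for all $j\in\Z_+$,
\item[(ii)] $S_{f_1,\dots,f_n}$ is subnormal for all $f_1,\dots,f_n\in\D^\infty(S)$,
\item[(iii)] inequality \eqref{HB} fails for some $m\in\N$ and some $f_0,\dots,f_m\in\E$; in particular, $S$ is not subnormal.
\end{enumerate}
If some vertex of $\T$ has more than $n$ children, then one can take $m=n$.
\end{thm}

\begin{rem}
The value $m=n$ is the smallest one compatible with (ii). For $n=1$ the additional assumption holds automatically. Thus every countable leafless tree other than $\Z_+$ and $\Z$ carries a non-hyponormal weighted shift whose cyclic restrictions are all subnormal. Such a shift generates Stieltjes moment sequences. Hence Lambert's theorem also fails on each of these trees and in each non-quasi-analytic class, for instance for $M_k=(k!)^{1+\varepsilon}$ with any $\varepsilon>0$.
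\end{rem}

\begin{cor}\label{growth}
For $n\in\N$ and a growth sequence $M$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $M$ is quasi-analytic,
\item[(ii)] every $n$-locally subnormal operator $S$ with invariant domain $\D(S)=\CM(S)$ is subnormal,
\item[(iii)] every such operator is $n$-hyponormal.
\end{enumerate}
\end{cor}
\begin{proof}
Under (i) all vectors in $\CM(S)$ are quasi-analytic, so Lemma \ref{qa} gives (ii). Clearly (ii) implies (iii). If (i) fails, apply Theorem \ref{main} to a tree having a vertex with $n+1$ children, and restrict $S$ to $\operatorname{lin}\bigcup_jS^j\E$. The restriction violates (iii).
\end{proof}

\begin{cor}\label{trees}
Let $n\in\N$ and let $\T$ be a countable leafless directed tree. All $n$-locally subnormal weighted shifts on $\T$ with positive weights are subnormal if and only if $\T$ has at most $n$ branches.
\end{cor}
\begin{proof}
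Combine Lemma \ref{few} with Theorem \ref{main}.
\end{proof}

The same phenomenon occurs for composition operators $f\mapsto f\circ\phi$ in $L^2$-spaces, taken on their maximal domains.

\begin{cor}\label{comp}
Let $n\in\N$ and let $M$ be a growth sequence which is not quasi-analytic. Then there is a composition operator $C$ over a discrete $\sigma$-finite measure space which has $\CM(C)$ as a core, is $n$-locally subnormal, and is not $n$-hyponormal.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to a rootless tree having a vertex with $n+1$ children. On such a tree, $C_\beta$ is the composition operator with symbol $\pa\colon V\to V$.
\end{proof}

\section{The proof of the main theorem}\label{proofs}
Throughout this section $n$, $\T$ and $M$ are as in Theorem \ref{main}. Four lemmata precede the definition of the weights. The first provides the measure that will be dilated. It rests on the classical Poisson integral estimate behind Krein's indeterminacy condition (cf.\ \cite{Ko}). For a measure $\rho$ on $(0,\infty)$ and $\tau>0$, let $\rho_\tau$ denote the image of $\rho$ under $s\mapsto\tau s$.

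\begin{lem}\label{rho}
There is a nonzero positive Borel measure $\rho$ on $(0,\infty)$ with the following properties:
\begin{enumerate}
\item[(i)] $\sup_{k\in\Z_+}M_k^{-2}\int s^{k+j}\,d\rho(s)<\infty$ for every $j\in\Z$,
\item[(ii)] if $F(r)=\sum_jb_jr^j$ is a complex Laurent polynomial and $\theta$ is a Borel function such that $|F(r)|\le\theta(r^2)$ for $r\in\R\setminus\{0\}$, then
\[
|b_j|\,\tau^{j/2}\le\int\theta\,d\rho_\tau,\qquad j\in\Z,\ \tau>0.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Put $T(r)=\sup_k|r|^k/M_k\ge1$. Since $M$ is not quasi-analytic, $\log T(r)/(1+r^2)$ is integrable over $\R$ (cf.\ \cite[Theorem 19.11]{Ru}). Set
\[
w(r)=T(r)^{-2}\exp\big(-|r|^{1/2}-|r|^{-1/2}\big),\qquad r\ne0.
\]
The nonnegative function $-\log w$ is integrable against $dr/(1+r^2)$ and bounded on $J=\{r\colon 1/2\le|r|\le2\}$. For nonreal $\zeta$ with $|\zeta|=1$, let $P_\zeta(r)=|\operatorname{Im}\zeta|/(\pi|r-\zeta|^2)$. This is a probability density on $\R$. For $r\notin J$ we have $|r-\zeta|^2\ge(|r|-1)^2\ge(1+r^2)/5$. Hence
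\[
K:=\sup_\zeta\int_\R(-\log w)P_\zeta\,dr<\infty.
\]
For $a\in\C$, the integral $\int_\R\log|r-a|\,P_\zeta(r)\,dr$ equals $\max\{\log|\zeta-a|,\log|\zeta-\bar a|\}$. Writing $F\neq0$ as $cr^N\prod_l(r-a_l)$ with $N\in\Z$, we obtain
\[
\log|F(\zeta)|\le\int_\R\log|F|\,P_\zeta\,dr\le K+\int_\R\log(|F|w)\,P_\zeta\,dr.
\]
By Jensen's inequality, $|F(\zeta)|\le e^K\int|F|wP_\zeta\,dr$. Let $\kappa$ be the mean of $P_\zeta$ over the unit circle; it is again a probability density. Since $|b_j|$ is at most the mean of $|F|$ over the circle,
\[
|b_j|\le e^K\int_\R|F|\,w\kappa\,dr.
\]
Define $\rho$ as the image of $e^Kw\kappa\,dr$ under $r\mapsto r^2$. Then (ii) holds for $\tau=1$. The general case follows by considering $F(\sqrt\tau\,r)$ and $\theta(\tau s)$. Finally,
\[
M_k^{-2}r^{2k+2j}w(r)\le r^{2j}\exp\big(-|r|^{1/2}-|r|^{-1/2}\big),
\]
and the right-hand side is bounded. This gives (i).
\end{proof}

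We now fix distinct branches $\omega_0,\dots,\omega_n$. If some vertex has more than $n$ children, we let them pass through $n+1$ different children of that vertex. Let $o$ be the deepest vertex common to $\omega_0,\dots,\omega_n$, and normalize the depth by $d(o)=0$. After renumbering, $\omega_0(1)\ne\omega_1(1)$. Let $h\in\N$ be the least depth at which the $n+1$ branches have pairwise distinct vertices. Put
\[
l_1=1,\qquad l_i=h+i-1\quad(2\le i\le n),\qquad m=l_n.
\]
If some vertex has more than $n$ children, then $h=1$ and so $m=n$.

\begin{lem}\label{poly}
There is a real function $g\in\E$, vanishing outside the depths $0,\dots,m$, such that the polynomials $Q_i=g^{\omega_i}$, $0\le i\le n$, satisfy the following conditions:
\begin{enumerate}
\item[(i)] $Q_i(0)=g(o)=1$, and the zero set $\varDelta_i$ of $Q_i$ consists of $m$ distinct positive numbers,
\item[(ii)] $Q_0'(0)\ne Q_1'(0)$,
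\item[(iii)] $Q_0,\dots,Q_n$ are linearly independent.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q(s)=\prod_{t=1}^m(1-s/t)$. For $v\in\omega_0\cup\dots\cup\omega_n$, let $g_0(v)$ be the coefficient of $s^{d(v)}$ in $Q$, and let $g_0=0$ elsewhere. Put $g=g_0+\varepsilon\sum_{i=1}^ne_{\omega_i(l_i)}$ with $\varepsilon>0$. The vertex $\omega_1(1)$ is not on $\omega_0$. For $i\ge2$, the vertex $\omega_i(l_i)$ is on none of the other chosen branches. Hence $Q_0=Q$, $Q_1=Q+\varepsilon s$, and for $i\ge2$ the polynomial $Q_i$ is either $Q+\varepsilon s^{l_i}$ or $Q+\varepsilon s+\varepsilon s^{l_i}$. As $Q(0)=1$ and $1=l_1<\dots<l_n$, conditions (ii) and (iii) follow. For small $\varepsilon$ each $Q_i$, like $Q$, changes sign $m$ times on $(0,\infty)$. This gives (i).
\end{proof}

Let $\mathcal K$ be the set of all kernels on $V\times V$ of the form
\begin{equation}\label{kernel}
\varGamma(v,v')=\sum_{x,y=1}^n\sum_{p,q}a^{xy}_{pq}\,(\varLambda^pf_x)(v)\,\overline{(\varLambda^qf_y)(v')},
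\end{equation}
where $A$ is a nonnegative $n\times n$ matrix polynomial and $f_1,\dots,f_n\in\E$. This set does not depend on any weights and is invariant under multiplication by positive numbers. Each $\varGamma\in\mathcal K$ is bounded and vanishes outside finitely many depths. For a branch $\omega$, for $0\le i,j\le n$ and for $a,b,k\in\Z$, we set
\begin{gather*}
\theta_\omega(s)=\sum_{v\in\omega}\varGamma(v,v)s^{d(v)},\qquad c^{ij}_{ab}=\varGamma(\omega_i(a),\omega_j(b)),\\
\theta_i(s)=\theta_{\omega_i}(s)=\sum_ac^{ii}_{aa}s^a,\qquad F^{ij}_k(r)=\sum_{a-b=k}c^{ij}_{ab}\,r^{a+b}.
\end{gather*}
Here $c^{ij}_{ab}=0$ if $a$ or $b$ is not in $d(V)$.

\begin{lem}\label{prop}
If $\varGamma\in\mathcal K$, then $\theta_\omega\ge0$ on $(0,\infty)$ for every branch $\omega$. Moreover,
\begin{enumerate}
\item[(i)] $c^{ij}_{ab}$ is independent of $i$ when $a\le0$, and independent of $j$ when $b\le0$,
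\item[(ii)] $|F^{ij}_k(r)|^2\le\theta_i(r^2)\,\theta_j(r^2)$ for $r\in\R\setminus\{0\}$,
\item[(iii)] the matrix $\big[\sum_ac^{i0}_{ab}\big]$, with rows $0\le i\le n$ and columns $0\le b\le2m$, has rank at most $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (i) holds because the chosen branches coincide at depths $\le0$. For branches $\omega,\omega'$ and $z\ne0$, formula \eqref{hat} gives
\[
\varTheta_{\omega\omega'}(z):=\sum_{v\in\omega}\sum_{v'\in\omega'}\varGamma(v,v')z^{d(v)}\bar z^{d(v')}
=\sum_{x,y}A_{xy}(z)f_x^\omega(z)\overline{f_y^{\omega'}(z)}.
\]
Since $A$ is nonnegative, $\varTheta_{\omega\omega}\ge0$ and $|\varTheta_{\omega\omega'}|^2\le\varTheta_{\omega\omega}\varTheta_{\omega'\omega'}$. For real $r\ne0$, the number $\theta_\omega(r^2)$ is the mean of $t\mapsto\varTheta_{\omega\omega}(re^{\mathrm it})$, so it is nonnegative. Likewise, $F^{ij}_k(r)$ is the $k$th Fourier coefficient of $t\mapsto\varTheta_{\omega_i\omega_j}(re^{\mathrm it})$. The Cauchy--Schwarz inequality yields (ii).

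By \eqref{hat}, $\sum_a(\varLambda^pf_x)(\omega_i(a))=f_x^{\omega_i}(1)$ for every $p$. Hence each column of the matrix in (iii) is a linear combination of the $n$ vectors $(f_x^{\omega_i}(1))_{i=0}^n$, $1\le x\le n$.
\end{proof}

The next lemma is the heart of the proof. Fix $\eta>0$ such that $\eta\sum_{i=0}^n\int Q_i^2\,d\rho\le1/4$. For $\vartheta>1$ and $0\le i\le n$, define
\begin{equation}\label{nu}
\nu_i=\vartheta\sum_{t\in\varDelta_i}\delta_t+\eta\rho+\vartheta^{-2m-1/4}\rho_\vartheta+\vartheta^{-1/4}\rho_{1/\vartheta}.
\end{equation}
The last two terms contribute
\begin{equation}\label{thr}
\big(\vartheta^{a-2m-1/4}+\vartheta^{-a-1/4}\big)\int s^a\,d\rho(s)
\end{equation}
to the moment of order $a\in\Z$. As $\vartheta\to\infty$, this tends to $0$ if $0\le a\le2m$, and to $\infty$ otherwise.

\begin{lem}\label{key}
If $\vartheta$ is sufficiently large, then
\begin{gather}
\sum_{i=0}^n\int Q_i^2\,d\nu_i\le\frac12,\label{small}\\
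\sum_{i=0}^n\int\theta_i\,d\nu_i\ge\varGamma(o,o)\quad\text{for every }\varGamma\in\mathcal K.\label{large}
\end{gather}
\end{lem}
\begin{proof}
The polynomial $Q_i^2$ has degree $2m$ and vanishes on $\varDelta_i$. So \eqref{small} follows from \eqref{thr} and the choice of $\eta$.

Suppose that along some sequence $\vartheta\to\infty$ there are kernels $\varGamma=\varGamma_\vartheta\in\mathcal K$ violating \eqref{large}. The left-hand side of \eqref{large} is nonnegative, so we may normalize them by $\varGamma(o,o)=1$. Then
\begin{equation}\label{bound}
\int\theta_i\,d\nu_i\le1,\qquad0\le i\le n.
\end{equation}

\emph{Step 1: passage to the limit.} By Lemma \ref{prop}(ii), $|F^{ij}_k(r)|\le\frac12(\theta_i+\theta_j)(r^2)$. The coefficient of $r^{a+b}$ in $F^{ij}_{a-b}$ is $c^{ij}_{ab}$. Applying Lemma \ref{rho}(ii) with $\tau=1,\vartheta,1/\vartheta$ and using \eqref{nu} and \eqref{bound}, we get
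\[
|c^{ij}_{ab}|\le\min\big\{\eta^{-1},\ \vartheta^{2m+1/4-(a+b)/2},\ \vartheta^{1/4+(a+b)/2}\big\}.
\]
In particular,
\begin{equation}\label{decay}
|c^{ij}_{ab}|\le\vartheta^{-\ell/4}\quad\text{if $a+b$ is at distance $\ell\ge1$ from $[0,4m]$.}
\end{equation}
Passing to a subsequence, we may assume that every $c^{ij}_{ab}$ converges. The limit is zero unless $0\le a+b\le4m$.

Fix $r\ne0$. Each value of $a+b$ occurs at most once in the sum defining $F^{ij}_k(r)$, in particular in $\theta_i(r^2)=F^{ii}_0(r)$. The same is true of each sum in Lemma \ref{prop}(iii). By \eqref{decay}, the terms with $a+b\notin[0,4m]$ are dominated by geometric series whose sums tend to $0$. We may therefore pass to the limit term by term in all these sums.

For the rest of the proof, $c^{ij}_{ab}$, $\theta_i$ and $F^{ij}_k$ denote the limits. They satisfy assertions (i)--(iii) of Lemma \ref{prop}, and $c^{ij}_{00}=1$. Each $F^{ij}_k$ is a polynomial of degree at most $4m$. Each $\theta_i$ is a polynomial of degree at most $2m$ which is nonnegative on $(0,\infty)$.

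\emph{Step 2: identification of the limit.} Before passing to the limit, \eqref{bound} gave $\theta_i(t)\le1/\vartheta$ for $t\in\varDelta_i$. So the limit $\theta_i$ vanishes at the $m$ points of $\varDelta_i$, and by nonnegativity these zeros are at least double. Since $\theta_i(0)=1$, it follows that $\theta_i=Q_i^2$. Lemma \ref{prop}(ii) now reads
\[
|F^{ij}_k(r)|\le|Q_i(r^2)Q_j(r^2)|,\qquad r\in\R\setminus\{0\}.
\]
The polynomial $Q_i(r^2)Q_j(r^2)$ has degree $4m$, and all its zeros are real. At each of them $F^{ij}_k$ vanishes to at least the same order. Hence there are constants $\alpha^{ij}_k$ such that
\[
F^{ij}_k(r)=\alpha^{ij}_k\,Q_i(r^2)Q_j(r^2).
\]
If $k$ is odd, then $F^{ij}_k$ contains only odd powers of $r$, so $\alpha^{ij}_k=0$. Let $k=-2l$ with $l\in\N$. Comparing the coefficients of $r^0$ and $r^2$, we find
\[
c^{ij}_{-l,\,l}=\alpha^{ij}_k,\qquad c^{ij}_{1-l,\,1+l}=\alpha^{ij}_k\big(Q_i'(0)+Q_j'(0)\big).
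\]
By Lemma \ref{prop}(i), neither left-hand side depends on $i$. Thus $\alpha^{ij}_k$ does not depend on $i$, and $\alpha^{ij}_k(Q_0'(0)-Q_1'(0))=0$. By Lemma \ref{poly}(ii), $\alpha^{ij}_k=0$. The case $k=2l$ is the same with the roles of $(i,a)$ and $(j,b)$ interchanged. Finally, $\alpha^{ij}_0=c^{ij}_{00}=1$.

We have shown that $c^{ij}_{ab}=0$ for $a\ne b$, and that $c^{ij}_{bb}$ is the coefficient of $s^b$ in $Q_iQ_j$. The rows of the matrix in Lemma \ref{prop}(iii) are therefore the coefficient vectors of $Q_0Q_0,\dots,Q_nQ_0$. By Lemma \ref{poly}(iii) this matrix has rank $n+1$, which is a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Fix $\vartheta>1$ as in Lemma \ref{key}. Extend $\omega_0,\dots,\omega_n$ to a sequence $\{\omega_i\}_{i=0}^\infty$ of branches covering $V$; repetitions are allowed. For $i>n$, put $Q_i=g^{\omega_i}$ and $\nu_i=\eta_i\rho$, where the numbers $\eta_i\in(0,2^{-i})$ are so small that
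\begin{equation}\label{rest}
\sum_{i>n}\int Q_i^2\,d\nu_i<\frac12.
\end{equation}
The measure $\nu=\sum_{i=0}^\infty\nu_i$ is a finite linear combination of point masses and dilates of $\rho$. By Lemma \ref{rho}(i) and the inequality $M_k\ge M_1^k$, there are constants $B$ and $B_j$ such that
\begin{equation}\label{mom}
\int s^{k+j}\,d\nu(s)\le B_jB^kM_k^2,\qquad k\in\Z_+,\ j\in\Z.
\end{equation}
Define
\begin{equation}\label{beta}
\beta_v=\sum_{i\colon v\in\omega_i}\int s^{d(v)}\,d\nu_i(s)-e_o(v),\qquad v\in V.
\end{equation}
These numbers are positive. This is clear for $v\ne o$, and $\beta_o\ge(n+1)\vartheta-1$. Since a branch has only one vertex of each depth,
\begin{equation}\label{level}
\sum_{d(v)=a}\beta_v\le\int s^a\,d\nu(s)<\infty,\qquad a\in d(V).
\end{equation}
If $\varphi$ is a bounded function on $V$ which vanishes outside finitely many depths, then rearranging an absolutely convergent series gives
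\begin{equation}\label{id}
\sum_{v\in V}\beta_v\varphi(v)=\sum_{i=0}^\infty\int\varphi^{\omega_i}\,d\nu_i-\varphi(o).
\end{equation}
Let $S$ be the weighted shift with the weights \eqref{weights}. It suffices to verify (i)--(iii) for the unitarily equivalent operator $C=C_\beta$.

(i) By \eqref{norm} and \eqref{level}, $\|\varLambda^{k+j}e_v\|^2\le\int s^{k+j+d(v)}\,d\nu(s)$. In view of \eqref{mom}, $e_v\in\D^\infty(C)$ and $C^je_v\in\CM(C)$.

(ii) Let $A$ be a nonnegative $n\times n$ matrix polynomial, let $f_1,\dots,f_n\in\E$, and let $\varGamma$ be given by \eqref{kernel}. Applying \eqref{id} to $\varphi(v)=\varGamma(v,v)$, we obtain
\[
\sum_{x,y=1}^n\sum_{p,q}a^{xy}_{pq}\langle C^pf_x,C^qf_y\rangle=\sum_{i=0}^\infty\int\theta_{\omega_i}\,d\nu_i-\varGamma(o,o).
\]
The terms with $i>n$ are nonnegative by Lemma \ref{prop}, so the right-hand side is nonnegative by \eqref{large}. By the approximation noted after \eqref{norm}, the left-hand side is nonnegative for all $f_1,\dots,f_n\in\D^\infty(C)$. Theorem \ref{crit} and Remark \ref{gen} show that $C_{f_1,\dots,f_n}$ is subnormal.

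(iii) For $0\le p\le m$, let $f_p\in\E$ coincide with $g$ at depth $p$ and vanish elsewhere. Put $\varphi=\sum_{p,q=0}^m(\varLambda^pf_q)(\varLambda^qf_p)$. On any branch $\omega$, the function $\varLambda^pf_q$ equals $g(\omega(q))$ at $\omega(p+q)$ and vanishes at the other vertices. Hence $\varphi^\omega=(g^\omega)^2$ and $\varphi(o)=g(o)^2=1$. Since $g$ is real, \eqref{id}, \eqref{small} and \eqref{rest} yield
\[
\sum_{p,q=0}^m\langle C^pf_q,C^qf_p\rangle=\sum_{i=0}^\infty\int Q_i^2\,d\nu_i-1<0.
\]
So \eqref{HB} fails. As noted before Lemma \ref{poly}, $m=n$ if some vertex has more than $n$ children.
\end{proof}

\begin{rem}
If the term $e_o(v)$ is omitted from \eqref{beta}, then \eqref{weights} becomes the recipe for the weights used in \cite[Lemma 4.5]{BJJS}. The term $\varphi(o)$ disappears from \eqref{id}, the proof of (ii) works for any number of vectors without Lemma \ref{key}, and the resulting shift is subnormal. Changing the single number $\beta_o$ replaces the norm of $\ell^2(V,\beta)$ by an equivalent one. The operators constructed above are therefore similar to subnormal weighted shifts.
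\end{rem}

\end{document}
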